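# The exact tail of a Poisson allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An allocation rule divides $\mathbb R^d$ among the points of a unit-intensity Poisson process, giving volume one to each point, as a translation-equivariant function of the configuration. For $d\ge3$, Markó and Timár found a rule for which the diameter of a point together with its cell has tail $O(e^{-bR^d})$ for some $b>0$. We construct a rule with tail $O(R^{d(d-1)}e^{-\kappa R^d})$, where $\kappa$ is the volume of the unit ball. Under the same rule, the probability that the origin is assigned farther than $R$ is asymptotic to the probability that a ball of radius $R$ is empty. For $d=2$ we obtain the tail $O(1/(R\sqrt{\log R}))$. None of these bounds can be improved by more than a constant factor, even with extra randomness.

## 1. Introduction

Let $\omega$ be the Poisson process of intensity 1 in $\mathbb R^d$. We call its points *centers*, and arbitrary points of $\mathbb R^d$ *sites*. An allocation gives the centers disjoint cells $\psi(\xi)$ of volume 1. Write
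$$\Delta(\xi)=\operatorname{diam}(\{\xi\}\cup\psi(\xi)),$$
and let $X(x)$ be the distance from a site $x$ to the center that owns it. Let $\mathbf P'$ be the Palm measure, that is, the law of $\omega\cup\{0\}$. We abbreviate $\Delta=\Delta(0)$ and $X=X(0)$, and write $\kappa$ for the volume of the unit ball.

Markó and Timár [MT] proved that for $d\ge3$ some allocation rule satisfies $\mathbf P'[\Delta>R]\le Ce^{-bR^d}$, with an unspecified $b>0$. We determine both the constant in the exponent and the polynomial factor in front.

**Theorem 1.1.** *For $d\ge3$ there are $c,C>0$ and an allocation rule such that, for all $R\ge1$,*
$$\mathbf P'[\Delta>R]\le CR^{d(d-1)}e^{-\kappa R^d}\qquad\text{and}\qquad \mathbf P[X>R]\le\big(1+Ce^{-cR^{d-1}}\big)e^{-\kappa R^d}.$$

We also settle the planar case, which [MT] does not cover.

**Theorem 1.2.** *For $d=2$ there are $C>0$ and an allocation rule such that, for all $R\ge2$,*
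$$\mathbf P[X>R]\le\mathbf P'[\Delta>R]\le\frac{C}{R\sqrt{\log R}}.$$

Informally, Theorem 1.1 says that equal volumes cost nothing in the tail. The rule does as well as the Voronoi tessellation, which sends each site to its nearest center and ignores volumes.

We turn to the definitions. Lebesgue measure is $\lambda$ or $|\cdot|$, and $\mu$ is the counting measure of $\omega$. Balls $B(x,r)$ are open, and $A^r=\bigcup_{x\in A}B(x,r)$. Put $D(x)=\operatorname{dist}(x,\omega)$. The letters $c,C$ denote positive constants that may change from line to line.

**Definition 1.** A *fractional allocation* is a family $(f_\xi)_{\xi\in\omega}$ of measurable functions $\mathbb R^d\to[0,1]$ with $\int f_\xi=1$ and $\sum_\xi f_\xi\le1$ almost everywhere. It is an *allocation* if each $f_\xi$ is the indicator of a set $\psi(\xi)$.

**Definition 2.** A *factor* is a translation-equivariant function of $\omega$, defined almost surely and measurable for the completed $\sigma$-field. A *(fractional) allocation rule* is a (fractional) allocation that is a factor. An *invariant allocation* is a random allocation whose joint law with $\omega$ is translation-invariant. It may use extra randomness.

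Choices among finitely many objects, or among the solutions of a finite linear system, are always made lexicographically. They therefore preserve the factor property.

We use the mass transport principle: for an invariant family of functions $f_\xi\ge0$,
$$\mathbf E\sum_\xi f_\xi(0)=\mathbf E'\int f_0 .$$
It shows that $\sum_\xi f_\xi=1$ almost everywhere in a fractional allocation rule, and that $\mathbf P[X>R]\le\mathbf P'[\Delta>R]$. We also use the elementary bound
$$|B(x,R)\cup B(y,R)|\ge\kappa R^d+c\min\{|x-y|,R\}R^{d-1}.\tag{1.1}$$

The next proposition shows that neither theorem holds with a tail of smaller order. In particular, every $b<\kappa$ is attainable in the theorem of [MT], and no $b\ge\kappa$ is.

**Proposition 1.3.** *Every invariant allocation satisfies the following for all large $R$.*

*(i) If $d\ge3$, then $\mathbf P[X>R]\ge(1+e^{-CR^{d-1}})e^{-\kappa R^d}$.*

*(ii) If $d\ge3$, then $\mathbf P'[\Delta>R]\ge cR^{d(d-1)}e^{-\kappa R^d}$ or $\mathbf P'[\Delta>2R]\ge\frac12e^{-\kappa R^d}$.*

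*(iii) If $d=2$, then $\int_0^R\mathbf P[X>t]\,dt\ge c\sqrt{\log R}$.*

*Proof.* (i) We have $X\ge D(0)$ and $\mathbf P[D(0)>R]=e^{-\kappa R^d}$. Let $\kappa t^d=2$. With probability at least $e^{-\kappa(R+t)^d}$, the ball $B(0,R+t)$ contains exactly one center, and this center lies in $B(0,R-t)$. In that case at least half of the sites of $B(0,t)$ have $D\le R<X$. By stationarity, $\mathbf P[D(0)\le R<X]\ge\frac12e^{-\kappa(R+t)^d}$.

(ii) Let $m=|\psi(0)\cap\{D>R\}|\le1$. Then $\mathbf E'm=e^{-\kappa R^d}$, and $m>0$ implies $\Delta>R$. By mass transport and (1.1),
$$\mathbf E'[m^2;\Delta\le2R]\le\int_{B(0,2R)}\mathbf P[D(0)>R,\ D(y)>R]\,dy\le CR^{-d(d-1)}e^{-\kappa R^d}.$$
If the second alternative fails, then $\mathbf E'[m;\Delta\le2R]\ge\frac12e^{-\kappa R^d}$. The Cauchy–Schwarz inequality then gives the first alternative.

(iii) For $n$ independent uniform points in the unit square, the expected cost of transporting their counting measure to $n\lambda$ is at least $c\sqrt{n\log n}$ [AKT]. Let $Q=[0,R]^2$. By Kantorovich duality there is a 1-Lipschitz function $\varphi$ on $Q$, determined by $\omega\cap Q$, with
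$$\int_Q\varphi=0\qquad\text{and}\qquad\mathbf E\int_Q\varphi\,d\mu\ge cR^2\sqrt{\log R}.$$
Extend $\varphi$ to a $C$-Lipschitz function, bounded by $CR$ and supported in the concentric square $Q'$ of side $3R$. By independence, the integral of $\varphi$ against $\mu-\lambda$ outside $Q$ has mean zero. If $\xi(x)$ is the owner of $x$, then
$$cR^2\sqrt{\log R}\le\mathbf E\int\big(\varphi(\xi(x))-\varphi(x)\big)\,dx\le C\,\mathbf E\int\min\{X(x),R\}\big(1_{Q'}(x)+1_{Q'}(\xi(x))\big)\,dx .$$
By mass transport, the right side is at most $CR^2\,\mathbf E\min\{X,R\}$. ∎

Part (iii) is essentially known; compare the local lower bound in [HMO].

The allocation problem goes back to the finite matching problem of Ajtai, Komlós and Tusnády [AKT]. For $d\ge3$, Holroyd and Peres [HP] obtained the tail $e^{-bR^d}$ using extra randomness. The stable allocation [HHP] and the gravitational allocation [CPPR] are factors, but have heavier tails. After [MT], Timár [T2] proved a bound $e^{-bR^d}$ for factor matchings. Elboim, Spinka and Yakir [ESY] attained a power of the hole probability for perturbed lattices, and Spinka and Yakir [SY] treated nonamenable graphs. All of these results lose a constant factor in the exponent.

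For $d\le2$ one always has $\mathbf EX^{d/2}=\infty$ [HP]. For $d=1$ the order $R^{-1/2}$ is attained [HPPS], and we add nothing there. For $d=2$ the best bounds we know of have order $1/R$. They hold for randomized allocations with connected cells [HM], for randomized matchings [HPPS], and for factor matchings of coin flips [T1].

### 1.1. Construction

In both theorems we give each center a bounded set of permitted sites and verify Hall's condition. A soft argument then produces a rule whose cells lie in the permitted sets.

For $d\ge3$ we define a slowly varying radius $r(x)$ whose tail is $e^{-(\kappa+b)R^d}$ for some $b>0$. This radius is too small only near the middle of a large, nearly empty ball. We serve those sites directly, using few centers. For the remaining sites and centers, Hall's condition holds locally by the Brunn–Minkowski inequality. A surgery argument shows that a global violation would need a long boundary, and the gravitational field is too weak across such a boundary to create one. A rounding step then makes each cell small compared with its distance from its center. Without this step we would lose a factor 2 in the diameter.

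For $d=2$, the fluctuation at scale $2^j$ need not be carried by jumps of length $2^j$. We share it among the lengths $2^k$ with $j/2<k\le j$. Each length then serves about $k$ nearly independent scales, and their cancellation gains a factor $\sqrt k$.

Several ingredients come from earlier work.

- Hall's theorem is the classical tool for minimax matching [LS], and [ESY] combines it with a slowly varying random radius.
- Sodin and Tsirelson [ST] derive transport bounds from vector fields.
- Averaging over translates is taken from [MT].
- The extreme point arguments follow [L] and [LST]; see [BKS] for such arguments in measurable matching.

Section 2 collects the tools and states two probabilistic bounds, whose proofs are deferred to Section 5. Sections 3 and 4 prove Theorems 1.1 and 1.2.

## 2. The equivariant Hall theorem, bounds

**Lemma 2.1.** *Let $\omega^*\subset\omega$, a function $w:\mathbb R^d\to[0,1]$, and bounded Borel sets $(U_\xi)_{\xi\in\omega^*}$ be factors. Suppose that $\mathbf Ew(0)$ equals the intensity of $\omega^*$, and that almost surely*
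$$\#S\le\int_{\bigcup_{\xi\in S}U_\xi}w\qquad\text{for every finite }S\subset\omega^*.\tag{2.1}$$
*Then there is a factor family $(f_\xi)_{\xi\in\omega^*}$ with $0\le f_\xi\le1_{U_\xi}$, $\int f_\xi=1$, and $\sum_\xi f_\xi=w$ almost everywhere.*

*Proof.* For finite $S$, apply the max-flow min-cut theorem to the atoms generated by the sets $U_\xi$, $\xi\in S$. This gives functions $f_\xi^S\ge0$, vanishing off $U_\xi$, with $\int f^S_\xi=1$ and $\sum_{\xi\in S}f^S_\xi\le w$. Define the factors
$$f^n_\xi=\frac1{|B(0,n)|}\int_{B(\xi,n)}f_\xi^{\,\omega^*\cap B(y,n)}\,dy .$$
They have integral 1. For finite $S$ we have $\sum_{\xi\in S}f^n_\xi\le w\,|S^n|/|B(0,n)|$, and this ratio of volumes tends to 1.

The functions $f^n_0$, taken to be zero if $0\notin\omega^*$, are bounded in $L^2(\mathbf P'\otimes\lambda)$. Hence suitable convex combinations of their tails converge almost everywhere. The limit family satisfies $\sum f_\xi\le w$. Since $U_\xi$ is bounded, it also satisfies $\int f_\xi=1$. Mass transport gives $\sum f_\xi=w$. ∎

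**Lemma 2.2.** *If $(f_\xi)$ is a fractional allocation rule with bounded supports, then there is an allocation rule with $\psi(\xi)\subset\{f_\xi>0\}$.*

*Proof.* Consider the fractional allocation rules $(g_\xi)$ with $g_\xi\le1_{\{f_\xi>0\}}$, and identify each with $g_0\in L^2(\mathbf P'\otimes\lambda)$. They form a nonempty bounded convex set. It is closed, by bounded convergence and Fatou's lemma. It is therefore weakly compact and has an extreme point $g$.

Suppose $g$ is not $\{0,1\}$-valued. Since $\sum g_\xi=1$, there is an $\varepsilon>0$ such that the second largest value $g_\xi(x)$ is at least $\varepsilon$ on a non-null set of sites. Split these sites into sets $A_{\xi\zeta}$, according to the centers $\xi,\zeta$ that have the largest and second largest values. Halve each $A_{\xi\zeta}$ by a hyperplane orthogonal to the first axis. On one half, move density $\varepsilon$ from $\xi$ to $\zeta$, and on the other half do the opposite. Both this perturbation and its negative are admissible, which contradicts extremality. ∎

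**Lemma 2.3.** *Let $s:\mathbb R^d\to[1,\infty)$ be a $\frac1{100}$-Lipschitz factor, and let $W$ be a factor set equal to the closure of its interior. There is a factor $N\subset W$ such that the balls $B(p,s(p))$, $p\in N$, are disjoint and the balls $B(p,3s(p))$ cover $W$.*

*Proof.* Label each center by the vector to its nearest neighbor. Almost surely the labels are distinct. Enumerate the pairs $(q,I)$, where $q\in\mathbb Q^d$ and $I$ is a rational box.

In round $(q,I)$, take the points $\xi+q\in W$ for which the label of $\xi$ lies in $I$. Accept such a point $p$ if $B(p,s(p))$ is disjoint from the balls of the other points of this round and of all points accepted earlier.

Each point of $(\omega+\mathbb Q^d)\cap W$ has a round in which its ball meets no other ball of that round. Its ball therefore meets an accepted ball, so it lies within $2.1s(p)$ of some accepted $p$. These points are dense in $W$. ∎

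Given a $\frac1{100}$-Lipschitz function $\rho\ge1$ and a bounded set $S$, put
$$\Gamma(S)=\bigcup_{y\in S}B(y,\rho(y)),\qquad\phi_S=\operatorname{dist}(\cdot,S)/\rho,\qquad\gamma(S)=\{\phi_S=1/2\}.$$
We call $\gamma(S)$ the *contour* of $S$. It is compact, and it is nonempty if $S$ is. Note that $\{\phi_S<0.9\}\subset\Gamma(S)$.

**Lemma 2.4.** *Let $S\ne\emptyset$. Let $\Pi\subset\gamma(S)$ be maximal such that the balls $B(p,\rho(p))$, $p\in\Pi$, are disjoint, and put $E=\bigcup_{p\in\Pi}B(p,3\rho(p))$. Then $\gamma(S)\subset E$, and there is a Lipschitz function $h:\mathbb R^d\to[0,1]$ with the following properties:*

- *$h=1$ on $S$ and $h=0$ off $\Gamma(S)$;*
- *$h$ is locally constant off $E$, and its local Lipschitz constant is at most $5/\rho$;*
- *for $p\in\Pi$, the ball $B(p,\rho(p)/10)$ lies in $\Gamma(S)$, and $h\le1/2$ on it.*

*Proof.* Take $h(y)=\min\{1,\ 4\operatorname{dist}(y,\{\phi_S\ge1/2\})/\rho(y)\}$. This function is locally constant at each $y$ with $\operatorname{dist}(y,\gamma(S))>\rho(y)/4$. By maximality, every point of $\gamma(S)$ is within $2.1\rho(p)$ of some $p\in\Pi$, so all the other $y$ lie in $E$. On $B(p,\rho(p)/10)$ we have $h\le0.41$ and $\phi_S\le0.61$. The remaining claims follow from the formula. ∎

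For the rest of this section, $d\ge3$. Let
$$k(x)=\frac{x}{d\kappa|x|^d},\qquad F_n(x)=\sum_{\xi\in B(x,2^n)}k(x-\xi).$$
Since $k$ is odd, $\mathbf E|F_{n+1}(0)-F_n(0)|\le C2^{n(1-d/2)}$. Hence $\sup_n\mathbf E|F_n(0)|<\infty$, and $F_n$ converges almost surely in $L^1_{\rm loc}$ to a factor $F$. Up to normalization, this is the gravitational field of [CPPR].

The divergence of $F_n$ is $\mu$ minus its spherical average at radius $2^n$, and that average tends to $\lambda$. Thus, for every compactly supported Lipschitz $h$,
$$\int h\,d(\mu-\lambda)=-\int\nabla h\cdot F.\tag{2.2}$$

Fix parameters $\sigma,\alpha,M,L,C_0$, and put $\tau=\sigma^{3/2}$. Call a pair $(x,R)$ *good* if the following hold for all Borel sets $A$ and all points $y,y'$ in $\bar B(x,LR)$.

- **(G1)** If $\operatorname{diam}A\ge\sigma R$, then $\mu(A^R)\ge|A|+\sigma^{4/3}R^d$.
- **(G2)** If $A\ne\emptyset$, then $\mu(A)\le|A^R|-\sigma^{4/3}R^d$.
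- **(G3)** If $|y-y'|\ge\tau R$, then $\mu(\{y,y'\}^R)>3\sigma^2R^d$.
- **(G4)** If $\mu(B(y,R))\le\sigma^2R^d$, then $\mu(B(y,R+5\tau R))\le C_0\tau R^d$.
- **(G5)** $\int_A|F|\le\alpha R|A|+MR^{d+1}$.

It suffices to test compact sets $A$, so the suprema over non-good pairs used below are universally measurable.

**Lemma 2.5.** *There are $\tau_0,c>0$, depending only on $d$, such that for $L\ge1$ and $\kappa^{-1/d}\le t\le\tau_0R$,*
$$\mathbf P\big[\exists\,y,y'\in B(0,LR):\ |y-y'|\ge t,\ \mu(\{y,y'\}^R)\le(t/R)^{5/4}R^d\big]\le C_LR^{2d}e^{-\kappa R^d-ctR^{d-1}}.$$

**Lemma 2.6.** *There is a $C_0=C_0(d)$, and for each $\alpha>0$ there is an $M=M(\alpha,d)$, with the following property. For every $\sigma<\sigma_0(d)$ and $L\ge1$ there are $b,C>0$ such that, for $R\ge1$,*
$$\mathbf P\big[\text{some }(x,R')\text{ with }|x|\le R\text{ and }R\le R'\le R+1\text{ is not good}\big]\le Ce^{-(\kappa+b)R^d}.$$

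It is essential that $M$ does not depend on $L$.

## 3. The allocation rule for $d\ge3$

We choose the constants in the following order.

1. Take $\sigma$ and $\alpha$ small in terms of $d$, and take $C_0,M$ from Lemma 2.6.
2. Take $K\ge100$ large in terms of $d$ and $M$. Put $L=100K$, and let $b$ be given by Lemma 2.6.
3. Take $0<\eta\le1/(100d)$ with $(\kappa+b/2)(1+4\eta)^{-d}>\kappa$. Put $\varepsilon=\eta/(10L)$.
4. Take $\delta$ small in terms of $\eta$, and finally take $R_0$ large.

Define
$$r(x)=\max\Big\{R_0,\ \sup\{R+1-\varepsilon|x-y|:\ R\ge1,\ (y,R)\text{ is not good}\}\Big\},\qquad\rho=(1+\eta)r .$$
If $r(0)>u\ge R_0$, then for some integer $n\ge u-2$ there is a non-good pair $(y,R)$ with $n\le R\le n+1$ and $|y|\le(n+2)/\varepsilon$. Lemma 2.6 and a union bound give
$$\mathbf P[r(0)>u]\le Ce^{-(\kappa+b/2)u^d}.\tag{3.1}$$
Thus $r$ is a finite $\varepsilon$-Lipschitz factor. Every pair $(x,r(x))$ is good. By the choice of $\varepsilon$,
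$$r(y)\le\rho(y')\quad\text{and}\quad r(y)^d\le2r(y')^d\qquad\text{for }y,y'\in\bar B(x,Lr(x)).\tag{3.2}$$

### 3.1. Holes

Call a site $x$ *poor* if $\mu(B(x,r(x)))\le\sigma^2r(x)^d$. The poor sites form a closed set. Let $y,y'$ be poor, with $r(y)\le r(y')$. By (G3) at $(y,r(y))$ and (3.2),
$$|y-y'|<\tau r(y)\qquad\text{or}\qquad|y-y'|\ge Lr(y).$$
The first alternative is therefore an equivalence relation on the poor sites, and its classes are compact. Call the lexicographically least point $z$ of a class a *hole*.

The *core* of $z$ is $B_z=B(z,\sigma r(z))$, and its *inner core* is $I_z=B(z,\tau r(z))$. Every poor site lies in an inner core. Each ball $B(x,10Kr(x))$ contains at most one hole. For a hole $z$ outside this ball, $B(z,2r(z))$ misses $B(x,5Kr(x))$.

Fix a hole $z$ and write $R=r(z)$. We allocate its core in three steps.

*Step 1: the inner core.* Let $R_z$ be the least $u\ge R$ such that
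$$\mu\big(\bar B(y,u)\cup\bar B(y',u)\big)\ge\kappa|y-y'|^d\quad\text{for all }y,y'\in I_z\text{ with }\kappa|y-y'|^d\ge1.\tag{3.3}$$
A site $x_0\in\partial I_z$ is not poor, so $B(x_0,r(x_0))$ contains more than $\kappa(2\tau R)^d$ centers. This ball lies in $B(y,R+3\tau R)$ for every $y\in I_z$. Hence $R_z\le R+3\tau R$, and $D\le R+3\tau R$ on $I_z$.

Permit $x\in I_z$ to use $\xi$ if $|x-\xi|\le\max\{D(x),R_z\}$. Every nonempty Borel set $A\subset I_z$ has at least $|A|$ permitted centers. If $|A|\le1$, a nearest center suffices. If $|A|>1$, the isodiametric inequality gives $y,y'\in A$ with $\kappa|y-y'|^d\ge|A|$, and (3.3) applies.

By the max-flow min-cut theorem, we can assign all of $I_z$ fractionally to permitted centers, with load at most 1 on each. By (G4), at most $C_0\tau R^d$ centers are used.

*Step 2: the rest of the core.* Use a grid anchored at $z$ to cut $B_z\setminus I_z$ into at most $C\sigma^dR^d$ pieces, each of diameter at most 1 and volume at most $1/2$. Treat the pieces in turn.

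A site $x$ of the current piece is not poor, so more than $2|B_z|$ centers lie within $r(x)$ of it. Fewer than $2|B_z|$ centers have load above $1/2$. We can therefore give the piece to a center of load at most $1/2$ that is within $(1+\eta)R$ of all its sites.

Call the centers used in these two steps *special*. They lie in $B(z,1.1R)$, and their number satisfies
$$n_z\le C_0\tau R^d+C\sigma^dR^d\le\tfrac12\sigma^{4/3}R^d.\tag{3.4}$$

*Step 3: the unused capacity.* Each special center $\xi$ spreads its remaining capacity uniformly over $B((z+\xi)/2,R/4)\setminus B_z$. By (3.4), the total density added in this step is at most $1/2$.

Each special center now has a function $f_\xi$ of integral 1, and
$$\operatorname{diam}\{f_\xi>0\}\le R,\qquad|x-\xi|\le\max\{D(x),R_z,(1+\eta)R\}\quad\text{whenever }f_\xi(x)>0.\tag{3.5}$$

Carry out these steps for all holes. Let $\omega^*$ be the set of centers that are not special, with counting measure $\mu^*$. Put
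$$w=1-\sum_{\xi\text{ special}}f_\xi,\qquad\nu=w\lambda,\qquad W=\mathbb R^d\setminus\bigcup_zB_z .$$
Then $w=0$ off $W$ and $w\ge1/2$ on $W$. The function $1-w$ is supported in the balls $B(z,r(z))$, and has integral $n_z$ over the ball of $z$. By mass transport, $\mathbf Ew(0)$ is the intensity of $\omega^*$.

### 3.2. Hall's condition

**Lemma 3.1.** *For every site $x$ and all Borel sets $S,A\subset B(x,K\rho(x))$:*

*(a) $\mu^*(S)\le\nu(\Gamma(S))$;*

*(b) $\nu(A)\le\#\{\xi\in\omega^*:B(\xi,\rho(\xi))\cap A\ne\emptyset\}$.*

*Proof.* Let $R=r(x)$. Let $z$ be the hole in $B(x,10KR)$, if there is one. No other hole affects $\omega^*$ or $w$ in $B(x,5KR)$.

(a) By (3.2), $\Gamma(S)\supset S^R$. By (3.4), $\nu(S^R)\ge|S^R|-\sigma^{4/3}R^d$. Now apply (G2).

(b) We may assume that $\emptyset\ne A\subset W$. If $z$ exists, then $A\cup\{z\}$ has diameter at least $\sigma r(z)$. Apply (G1) at $(z,r(z))$ to this set. Since $z$ is poor,
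$$\mu^*(A^{r(z)})\ge|A|+\sigma^{4/3}r(z)^d-\sigma^2r(z)^d-n_z\ge|A|.$$

Suppose there is no such hole. If $\operatorname{diam}A\ge\sigma R$, apply (G1) at $(x,R)$. Otherwise take any $y\in A$. It is not poor, so $\mu^*(B(y,r(y)))>\sigma^2r(y)^d\ge|A|$.

In each case, (3.2) shows that the centers found are counted in (b). ∎

**Proposition 3.2.** *Almost surely, $\mu^*(S)\le\nu(\Gamma(S))$ for every bounded Borel set $S$.*

*Proof.* Put $\Phi(S)=\nu(\Gamma(S))-\mu^*(S)$, and suppose that $\Phi(S)<0$.

*Removing small parts of the contour.* Let $x\in\gamma(S)$, $R=\rho(x)$ and $10R\le t\le KR$. Suppose that the shell
$$\Sigma=\{y:\ t-5R\le|y-x|\le t+5R\}$$
misses $\gamma(S)$. Put $B=B(x,t)$, and note that $\rho\le1.1R+\operatorname{dist}(\cdot,B)/100$ everywhere. Since $\Sigma$ is connected, there are two cases.

If $\phi_S>1/2$ on $\Sigma$, put $S'=S\setminus B$. Since $S$ misses $\Sigma$, we have $\Gamma(S\cap B)\subset B$ and $\Gamma(S')\cap B=\emptyset$. By Lemma 3.1(a),
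$$\Phi(S)=\Phi(S')+\Phi(S\cap B)\ge\Phi(S').$$

If $\phi_S<1/2$ on $\Sigma$, put $S'=S\cup B$ and $A=\Gamma(S')\setminus\Gamma(S)$. Since $\Sigma\subset\Gamma(S)$, we have $A\subset B\setminus\Sigma$. Any center $\xi$ whose ball $B(\xi,\rho(\xi))$ meets $A$ lies in $B\setminus S$. Lemma 3.1(b) gives $\nu(A)\le\mu^*(B\setminus S)$, so again $\Phi(S')\le\Phi(S)$.

In both cases $\gamma(S')=\gamma(S)\setminus B$. Indeed, $\phi_{S'}\ne1/2$ on $B\cup\Sigma$, and $\min\{\phi_{S'},1\}=\min\{\phi_S,1\}$ outside $B\cup\Sigma$.

The unit neighborhood of the contour thus loses the ball $B(x,1)$. Its volume is finite, so the operation can be repeated only finitely often. We may therefore assume that $\Phi(S)<0$ and that
$$\text{every shell }\Sigma\text{ as above meets }\gamma(S).\tag{3.6}$$

*A long contour gives a surplus.* Since $\Phi(S)<0$, the set $S$ is nonempty. Take $\Pi,E,h$ from Lemma 2.4, and put $Z=\sum_{p\in\Pi}\rho(p)^d$. In the rest of this proof, $c$ and $C$ depend only on $d$.

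We have $|E|\le CZ$. Each ball $B(p,\rho(p)/10)$ meets at most one core, whose radius is at most $2\sigma\rho(p)$. The ball therefore has $\nu$-measure at least $c\rho(p)^d$. Hence
$$\Phi(S)\ge cZ-\int h\,d(\mu^*-\nu).$$

The measure $\mu^*-\nu$ differs from $\mu-\lambda$ by one term for each hole $z$. That term is the difference of two measures of mass $n_z$ on $B(z,2r(z))$. It integrates $h$ to zero unless this ball meets $E$. By (2.2),
$$\int h\,d(\mu^*-\nu)\le5\int_E\frac{|F|}\rho+\sum_{z:\,B(z,2r(z))\cap E\ne\emptyset}n_z.\tag{3.7}$$

Choose $\Pi'\subset\gamma(S)$ maximal such that the balls $B(q,K\rho(q))$, $q\in\Pi'$, are disjoint. The balls $B(q,3K\rho(q))$ cover $E$ and all the holes in (3.7), and each of them contains at most one hole. Partition $E$ among these balls, and apply (G5) at $(q,r(q))$ to each part. The right side of (3.7) is then at most
$$5\alpha|E|+(5M+1)\sum_{q\in\Pi'}\rho(q)^d .$$

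Now apply (3.6) at $q$, with $t=20j\rho(q)$ and $1\le j\le K/20-1$. For each $j$ we find a point of $\Pi$ within $9\rho(q)$ of the sphere of radius $t$ about $q$. Thus $B(q,K\rho(q))$ contains at least $K/40$ points of $\Pi$. By (3.2), $\sum_{q\in\Pi'}\rho(q)^d\le80Z/K$. Altogether,
$$\Phi(S)\ge\Big(c-C\alpha-\frac{80(5M+1)}K\Big)Z>0$$
by the choice of $\alpha$ and $K$. This is a contradiction. ∎

### 3.3. Small cells

**Proposition 3.3.** *There is a factor family of nonnegative functions $(f_\xi)_{\xi\in\omega^*}$ with $\int f_\xi=1$, $\sum f_\xi=w$, and*
$$\operatorname{diam}(\{\xi\}\cup\{f_\xi>0\})\le(1+2\eta)r(\xi).$$

*Proof.* Proposition 3.2 and Lemma 2.1 give a factor family $(g_\xi)$ with $\int g_\xi=1$ and $\sum g_\xi=w$, where $g_\xi$ vanishes off $B(\xi,\rho(\xi))$.

Apply Lemma 2.3 to $W$ with $s=\delta r$. For $p\in N$, let the *tile* $Q_p$ consist of the sites of $W$ for which $p$ is a nearest point of $N$. The tiles are closed, overlap in null sets, and satisfy
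$$W\cap B(p,\delta r(p)/2)\subset Q_p\subset B(p,4\delta r(p)).$$
The smaller ball meets at most one core, which is convex and does not contain $p$. Therefore $\nu(Q_p)\ge c(\delta R_0)^d$. Every ball $B(x,20r(x))$ meets at most $J=C\delta^{-d}$ tiles. We take $R_0$ so large that $\nu(Q_p)\ge J^2$ for all $p$.

Partition $\omega^*$ into groups $G_p$, according to the nearest point $p\in N$. For $\xi\in G_p$, the function $g_\xi$ vanishes off $B(p,3r(p))$. Consider the matrix
$$m(\xi,Q)=\int_Qg_\xi,\qquad\xi\in G_p.$$
Its row sums are 1, and it has at most $J$ nonzero columns.

The nonnegative matrices with the same row and column sums, and no larger support, form a polytope. Choose a vertex of it. The support of a vertex is a forest in the bipartite graph of rows and columns, so fewer than $J$ rows have more than one nonzero entry. Let $T(\xi)$ be a tile with a nonzero entry in row $\xi$.

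For every family $\mathcal A$ of tiles, we then have
$$\#\{\xi\in G_p:T(\xi)\in\mathcal A\}\le\sum_{\xi\in G_p}\sum_{Q\in\mathcal A}m(\xi,Q)+J.\tag{3.8}$$
The term $J$ can be dropped unless $G_p$ *straddles* $\mathcal A$, meaning that it puts mass both on a tile in $\mathcal A$ and on a tile not in $\mathcal A$.

Let $U_\xi$ be the union of the tiles that meet $T(\xi)$. We verify (2.1). For finite $S\subset\omega^*$, put $\mathcal A=T(S)$. Let $\partial\mathcal A$ be the set of tiles not in $\mathcal A$ that meet a tile of $\mathcal A$.

Any two sites $x,y\in W$ are joined in $W$ by a path of length at most $\pi|x-y|/2$: follow the segment, and go around the cores along great circles. So if $G_p$ straddles $\mathcal A$, some tile of $\partial\mathcal A$ meets $B(p,8r(p))$. Each tile arises in this way from at most $J$ groups. Summing (3.8) over the groups gives
$$\#S\le\sum_{Q\in\mathcal A}\nu(Q)+J^2\,\#\partial\mathcal A\le\nu\Big(\bigcup_{\xi\in S}U_\xi\Big).$$

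Lemma 2.1 now supplies $(f_\xi)$. The set $U_\xi$ lies within $C\delta r(\xi)$ of a point of $B(\xi,\rho(\xi))$. For small $\delta$ this gives the diameter bound. ∎

**Proof of Theorem 1.1.** The functions of Proposition 3.3, together with those of the special centers, form a fractional allocation rule. Let $\psi$ be the allocation rule given by Lemma 2.2.

For large $u$, let $\mathcal B_u$ be the event that $r(0)>u/(1+4\eta)$, or that some $y,y'\in B(0,10u)$ satisfy
$$\kappa^{-1/d}\le|y-y'|\le2\tau u,\qquad\mu(\{y,y'\}^u)<\kappa|y-y'|^d .$$
Apply Lemma 2.5 with $t=2^j\kappa^{-1/d}\le2\tau u$, noting that $\kappa(2t)^d\le(t/u)^{5/4}u^d$. Together with (3.1) and the choice of $\eta$, this gives
$$\mathbf P[\mathcal B_u]\le Ce^{-\kappa u^d-cu^{d-1}}.$$

Suppose that $\mathcal B_u$ does not occur. Then $(1+2\eta)r\le u$ on $B(0,10u)$. Also (3.3) holds for every hole $z\in B(0,5u)$, so $R_z\le u$ for these holes.

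Let $\operatorname{rad}(\xi)$ be the largest distance from $\xi$ to a point of its Voronoi cell. A site with $|x-\xi|=D(x)$ belongs to that cell. By (3.5) and Proposition 3.3, almost every site $x$ and every center $\xi$ in $[0,1]^d$ therefore satisfy
$$X(x)\le\max\{D(x),u\},\qquad\Delta(\xi)\le\max\{\operatorname{rad}(\xi),u\}.$$

The first inequality gives $\mathbf P[X>u]\le e^{-\kappa u^d}+\mathbf P[\mathcal B_u]$, which is the second claim of the theorem.

For the first claim, let $n=\mu([0,1]^d)$. We have $\mathbf E[n;\mathcal B_u]\le u^d\,\mathbf P[\mathcal B_u]+\mathbf E[n;n>u^d]$, and the last term is at most $e^{-2\kappa u^d}$ for large $u$. Hence
$$\mathbf P'[\Delta>u]\le\mathbf P'[\operatorname{rad}(0)>u]+Ce^{-\kappa u^d-cu^{d-1}}.\tag{3.9}$$

If $\operatorname{rad}(0)>u$, then by convexity of the Voronoi cell there is an $x$ with $|x|=u$ such that $B(x,u)$ contains no center. Cover the sphere $\{|x|=u\}$ by $Cu^{d(d-1)}$ balls $B(x_i,u^{1-d})$ with $|x_i|=u$. One of the balls $B(x_i,u-u^{1-d})$ must be empty, and each is empty with probability at most $Ce^{-\kappa u^d}$. This proves the first claim. ∎

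**Remark 3.4.** The exact asymptotics of $\mathbf P'[\operatorname{rad}(0)>u]$ were found by Calka, D'Errico and Enriquez [CDE]. By (3.9), their constant is also an asymptotic upper bound for our rule.

## 4. The allocation rule in the plane

Let $d=2$. We first write $\mu-\lambda$ as a sum of jumps. Put $\beta_j=2^{-j}1_{[0,2^j)}$ on $\mathbb R$, and $\pi_j=\beta_j\otimes\beta_j$. Write $\partial_{i,k}g=g-g(\cdot-2^ke_i)$.

For $k\le j$ we have
$$\beta_j-\beta_{j+1}=t-t(\cdot-2^k),\qquad\text{where }\ t=\tfrac12\sum_{0\le n<2^{j-k}}\beta_j(\cdot-n2^k).$$
Changing one coordinate at a time, we obtain
$$\pi_j-\pi_{j+1}=\sum_{i=1}^2\partial_{i,k}g_{i,j,k},\qquad0\le g_{i,j,k}\le2^{-k-j}1_{[0,2^{j+1})^2}.$$

For each $j\ge1$, average this identity over the $\lceil j/2\rceil$ integers $k\in(j/2,j]$. Define
$$g_{i,k}=\sum_{j=k}^{2k-1}\frac{g_{i,j,k}}{\lceil j/2\rceil},\qquad G_{i,k}=g_{i,k}*(\mu-\lambda),\qquad\theta_k(x)=\sum_{i=1}^2\big(|G_{i,k}(x)|+|G_{i,k}(x-2^ke_i)|\big).$$
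Since $\int g_{i,j,k}\,g_{i,j',k}\le4^{1-k}2^{-|j-j'|}$, we have $\|g_{i,k}\|_2^2\le C4^{-k}/k$. Also $\|g_{i,k}\|_\infty\le C4^{-k}/k$.

For $n\ge2$, the $n$th cumulant of $G_{i,k}(0)$ is $\int g_{i,k}^n$. Hence, for every $p<\infty$,
$$\|\theta_k(0)\|_p\le C_p\,2^{-k}k^{-1/2}.\tag{4.1}$$

Summing over $j$ gives
$$\pi_1*(\mu-\lambda)=\sum_{k\ge1}\sum_{i=1}^2\partial_{i,k}G_{i,k}$$
almost surely in $L^1_{\rm loc}$. Indeed, $\pi_j*(\mu-\lambda)\to0$, and the double series converges absolutely because $\mathbf E|g_{i,j,k}*(\mu-\lambda)(0)|\le2^{1-k}$.

Put $\nabla_kh(x)=\max_{e\in\{\pm e_1,\pm e_2\}}(h(x)-h(x+2^ke))_+$. For every compactly supported Lipschitz function $h$, it follows that
$$\int h\,d(\mu-\lambda)\le\sum_{\xi\in\omega}\int|h(\xi)-h(\xi+y)|\,\pi_1(y)\,dy+\sum_{k\ge1}\int\theta_k\,\nabla_kh.\tag{4.2}$$

Next we select the centers that may have long range. Let $s_k=2^{0.55k}$. The *tiles of level $k$* are the Voronoi cells of the set given by Lemma 2.3 for $W=\mathbb R^2$ and $s\equiv s_k$. Each tile is convex, contains a disc of radius $s_k$, and has diameter at most $6s_k$.

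Fix a large $k_0$. Call a tile $Q$ of level $k$ *regular* if
$$k\ge k_0,\qquad\int_Q\theta_k\le2^{0.11k},\qquad\mu(Q)\ge s_k^2 .$$
The tile containing the origin lies in $\bar B(0,6s_k)$, and it contains one of a bounded number of fixed discs of radius $0.9s_k$. By (4.1), Markov's inequality and the Poisson tail bound, for every $p$,
$$\mathbf P[\text{the level }k\text{ tile containing }0\text{ is not regular}]\le C_p2^{-pk}.\tag{4.3}$$

Go through the levels in increasing order. In each regular tile $Q$ of level $k$, *recruit* $n_Q=1+\lfloor\int_Q\theta_k\rfloor$ centers that have not been recruited before. This is possible when $k_0$ is large, because the number of earlier recruits in $Q$ is at most
$$C\sum_{j\ge k_0}(s_k/s_j)^22^{0.11j}\le s_k^2/2.$$

Put $\ell(\xi)=2^{k+3}$ for a recruit of level $k$, and $\ell(\xi)=0$ for all other centers. By mass transport, the recruits of level $k$ have intensity at most $\mathbf E\theta_k(0)+s_k^{-2}$. Therefore
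$$\mathbf P'[\ell(0)>R]\le\frac C{R\sqrt{\log R}}\qquad(R\ge2).\tag{4.4}$$

Let $\Psi$ be the sum of the weighted length measures of the following segments:

- **(a)** $[\xi,\xi+y]$ for $\xi\in\omega$, with weight $\pi_1(y)\,dy$;
- **(b)** $[x,\xi]$ for $x$ in a regular tile $Q$ of level $k$ and $\xi$ one of its recruits, with weight $\theta_k(x)\,dx/n_Q$;
- **(c)** the four segments $[x,x\pm2^ke_i]$ for $x$ in a non-regular tile of level $k$, with weight $\theta_k(x)\,dx$.

**Lemma 4.1.** *$\mathbf E\,\Psi(B(0,2))^4<\infty$.*

*Proof.* Type (a) contributes at most $C\mu(B(0,5))$.

Segments of type (b) stay inside their tile, and a bounded number of tiles of level $k$ meet $B(0,2)$. So level $k$ contributes at most $C2^{0.11k}$. The mean of this contribution is at most $Cs_k\mathbf E\theta_k(0)\le C2^{-0.45k}$. Its fourth moment is therefore at most $C2^{-0.12k}$.

For type (c), level $k$ contributes at most $C$ times the integral of $\theta_k$ over the non-regular part of $B(0,2^k+2)$. By (4.1), (4.3) and Hölder's inequality, this has $L^4$ norm at most $C2^{-k}$.

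The $L^4$ norms are thus summable over the levels. ∎

**Proof of Theorem 1.2.** For a large absolute constant $\Lambda$, put
$$\rho(x)=1+\sup_y\big(\Lambda\Psi(B(y,1))-|x-y|/100\big).$$
Lemma 4.1 and a union bound over $\mathbb Z^2$ give $\mathbf P[\rho(0)>R]\le CR^{-2}$. So $\rho$ is a finite $\frac1{100}$-Lipschitz factor. By Hölder's inequality,
$$\mathbf P'[\rho(0)>R]\le\mathbf E\big[\mu([0,1]^2);\ \rho(0)>R-1\big]\le CR^{-3/2}.\tag{4.5}$$

Let $U_\xi=\Gamma(\bar B(\xi,\ell(\xi)))$. We verify (2.1) with $\omega^*=\omega$ and $w=1$. Let $S\subset\omega$ be finite and nonempty. Take $\Pi,E,h$ from Lemma 2.4 for the set $S^*=\bigcup_{\xi\in S}\bar B(\xi,\ell(\xi))$, and put $Z=\sum_{p\in\Pi}\rho(p)^2$.

Consider the contribution to (4.2) of a regular tile $Q$ of level $k$. If one of its recruits is in $S$, then $h=1$ within distance $2^k$ of $Q$, so the contribution is zero. Otherwise, since $\int_Q\theta_k\le n_Q$,
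$$\int_Q\theta_k\nabla_kh\le\int_Q\theta_kh\le\sum_\xi h(\xi)+\frac1{n_Q}\sum_\xi\int_Q\theta_k(x)\,|h(x)-h(\xi)|\,dx,$$
where $\xi$ runs over the recruits of $Q$.

All the remaining increments of $h$, here and in (4.2), are taken along segments of types (a), (b) and (c). No center is recruited twice. Hence
$$\int h\,d(\mu-\lambda)\le\sum_{\xi\in\omega\setminus S}h(\xi)+\int_E\frac5\rho\,d\Psi .$$

Since $\Psi(B(y,1))\le\rho(y)/\Lambda$ for all $y$, the last integral is at most $CZ/\Lambda$. Since $h=1$ on $S$, Lemma 2.4 gives
$$\#S\le\int h\,d\lambda+CZ/\Lambda\le|\Gamma(S^*)|-cZ+CZ/\Lambda\le\Big|\bigcup_{\xi\in S}U_\xi\Big|$$
for large $\Lambda$.

Lemmas 2.1 and 2.2 now give an allocation rule with $\psi(\xi)\subset U_\xi$. It satisfies $\Delta(\xi)\le3\ell(\xi)+2\rho(\xi)$, so (4.4) and (4.5) finish the proof. ∎

We have not determined the best leading constants for the tail of $\Delta$, and our cells need not be connected.

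**Question 4.2.** What are the least possible values of
$$\limsup_{R\to\infty}R^{-d(d-1)}e^{\kappa R^d}\,\mathbf P'[\Delta>R]\quad(d\ge3),\qquad\limsup_{R\to\infty}R\sqrt{\log R}\;\mathbf P'[\Delta>R]\quad(d=2)?$$
Can the planar bound be attained with connected cells?

## 5. Proofs of Lemmas 2.5 and 2.6

Put $H(m,v)=v-m+m\log(m/v)$, which is homogeneous of degree one. For a Poisson variable of mean $v$, Chernoff's bound $e^{-H(m,v)}$ applies to the lower tail at $m\le v$ and to the upper tail at $m\ge v$.

For $0<s<t$ and $d\ge3$,
$$H(t^d,s^d)\ge H(s^d,t^d)\ge t(t-s)^{d-1}.\tag{5.1}$$
The first inequality follows by integrating $\log(u/m)\ge1-m/u$. For the second, write
$$H(s^d,t^d)=d\int_s^t\frac{u^d-s^d}u\,du\ge d\int_s^tu^{d-2}(u-s)\,du,$$
and use $u^{d-2}\ge(u-s)^{d-3}\cdot t(u-s)/(t-s)$.

**Proof of Lemma 2.5.** Let $a=a(d)$ be small. Move $y$ and $y'$ by at most $at$ to points of a fixed grid. There are at most $C_LR^{2d}$ resulting pairs.

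The union of the balls of radius $R-at$ about the new points lies in $\{y,y'\}^R$. By (1.1), its volume $v$ satisfies
$$\kappa R^d+c'tR^{d-1}\le v\le2\kappa R^d.$$
For $m=(t/R)^{5/4}R^d$ and $t/R\le\tau_0$ small enough, we have $m\log(ev/m)\le c'tR^{d-1}/2$. Hence
$$H(m,v)=v-m\log(ev/m)\ge\kappa R^d+c'tR^{d-1}/2.$$
A union bound completes the proof. ∎

We need the following inequality of Reynaud-Bouret [RB, Corollary 2]. Let $\mu$ be a Poisson process with finite intensity measure $\lambda$. Let $(\varphi_a)$ be a countable family of functions with $\|\varphi_a\|_\infty\le\beta$ and $\int\varphi_a^2\,d\lambda\le v$. Put $Y=\sup_a|\int\varphi_a\,d(\mu-\lambda)|$. Then, with a universal constant $C$,
$$\mathbf P\big[Y\ge2\mathbf EY+C\sqrt{vx}+C\beta x\big]\le e^{-x}\qquad(x>0).\tag{5.2}$$

**Proof of Lemma 2.6.** We may take $R$ large. All the sets and points concerned then lie in $B=B(0,3LR)$, and $(R')^d\le2R^d$. We treat the five conditions separately.

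*Condition (G3).* Apply Lemma 2.5 with $t=\tau R$, and use $\tau^{5/4}=\sigma^{15/8}\ge6\sigma^2$.

*Condition (G1).* For sets with $|A|\le\sigma^{1.3}R^d$, apply Lemma 2.5 with $t=\sigma R/2$, and use $(\sigma/2)^{5/4}\ge\sigma^{1.3}+2\sigma^{4/3}$.

For larger sets, fix a grid of cubes of diameter $\sigma R$, and let $\tilde A$ be the union of the cubes that meet $A$. The number of possible sets $\tilde A$ is bounded independently of $R$. Write $|\tilde A|=\kappa s^dR^d$.

The set $\tilde A^{(1-\sigma)R}$ lies in $A^R$. By the Brunn–Minkowski inequality, its volume is at least $\kappa t^dR^d$, where $t=s+1-\sigma$. If (G1) fails for $A$, this set contains at most $\kappa a^dR^d$ centers, where $a^d=s^d+2\sigma^{4/3}/\kappa$.

Put $s_1=\min\{s,1\}$. Since $\kappa s^d\ge\sigma^{1.3}$, both $a-s$ and $\sigma$ are at most $\sigma^{1/30}s_1$ when $\sigma$ is small. By (5.1),
$$H(a^d,t^d)\ge t(t-a)^{d-1}\ge1+s_1/2\ge1+\sigma/2 .$$
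So each $\tilde A$ contributes probability at most $e^{-\kappa(1+\sigma/2)R^d}$.

*Condition (G2).* Define $\tilde A$ and $s$ as above, now for any nonempty $A$. Failure implies
$$\mu(\tilde A)\ge\kappa(s+1-\sigma)^dR^d-2\sigma^{4/3}R^d\ge\kappa(s+1-2\sigma)^dR^d .$$
By homogeneity, this has probability at most $\exp(-\kappa(1-2\sigma)^dgR^d)$, where
$$g=\inf_{s>0}H((s+1)^d,s^d).$$
The function under the infimum is at least $1+s$ by (5.1), and it tends to infinity as $s\to0$. Thus $g>1$, and $(1-2\sigma)^dg>1$ for small $\sigma$.

*Condition (G4).* Move $y$ by at most $\tau R$ to a grid point $y_0$. The number of grid points needed is bounded independently of $R$. Failure implies the following two independent events:

- the ball $B(y_0,R-\tau R)$ contains at most $2\sigma^2R^d$ centers;
- the shell between the radii $R-\tau R$ and $R+7\tau R$ about $y_0$ contains at least $(C_0-1)\tau R^d$ centers.

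Since $\sigma^2\log(1/\sigma)\le\tau$, the first event has probability at most $e^{-(\kappa-C_1\tau)R^d}$, with $C_1=C_1(d)$. The shell has volume at most $C\tau R^d$. For a suitable $C_0=C_0(d)$, the second event therefore has probability at most $e^{-(C_1+1)\tau R^d}$.

*Condition (G5).* It suffices to prove the inequality with $R$ in place of $R'$, for all $A\subset B$. Consider the countable family of vector fields $u$ with $|u|\le1$ that take rational values on finitely many dyadic cubes in $B$ and vanish elsewhere. Put $A_u=\{u\ne0\}$ and
$$Y_n=\sup_u\frac{|\int u\cdot F_n|}{\alpha R|A_u|+MR^{d+1}} .$$

We have $\int u\cdot F_n=\int\varphi_u\,d(\mu-\lambda)$, where
$$\varphi_u(y)=\int_{B(y,2^n)}u(x)\cdot k(x-y)\,dx .$$
These functions have integral zero and a common bounded support. Split the kernel at radius $|A_u|^{1/d}$ and use Young's inequality. Uniformly in $n$, this gives
$$\|\varphi_u\|_\infty\le C|A_u|^{1/d},\qquad\|\varphi_u\|_2^2\le C|A_u|^{1+2/d}.$$

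After normalization, the parameters in (5.2) therefore satisfy
$$\beta\le CR^{-d}\sup_{a>0}\frac{a^{1/d}}{\alpha a+M},\qquad v\le CR^{-d}\sup_{a>0}\frac{a^{1+2/d}}{(\alpha a+M)^2}.$$
Since $d\ge3$, both suprema tend to zero as $M\to\infty$, and neither involves $L$. Moreover,
$$\mathbf EY_n\le\frac{|B|\,\mathbf E|F_n(0)|}{MR^{d+1}}\le\frac{CL^d}{MR}.$$

Choose $M=M(\alpha,d)$ large, and then take $R$ large. With $x=2\kappa R^d$, (5.2) gives $\mathbf P[Y_n>1/2]\le e^{-2\kappa R^d}$ for all $n$. Since $F_n\to F$ in $L^1(B)$, the corresponding supremum for $F$ is at most 1, except on an event of probability at most $e^{-2\kappa R^d}$. Approximating $1_AF/|F|$ by the fields $u$ yields (G5).

Each of the five conditions thus fails with probability at most $Ce^{-(\kappa+b)R^d}$, for some $b>0$. ∎

## References

[AKT] M. Ajtai, J. Komlós and G. Tusnády, On optimal matchings. *Combinatorica* 4 (1984).

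[BKS] M. Bowen, G. Kun and M. Sabok, Perfect matchings in hyperfinite graphings. Preprint (2021).

[CDE] P. Calka, C. D'Errico and N. Enriquez, Sharp asymptotics for the maximal distance from the boundary to the nucleus of a typical Poisson–Voronoi cell. arXiv:2511.11189.

[CPPR] S. Chatterjee, R. Peled, Y. Peres and D. Romik, Gravitational allocation to Poisson points. *Ann. of Math.* 172 (2010).

[ESY] D. Elboim, Y. Spinka and O. Yakir, Optimal matchings of randomly perturbed lattices. arXiv:2506.16873.

[HHP] C. Hoffman, A. E. Holroyd and Y. Peres, A stable marriage of Poisson and Lebesgue. *Ann. Probab.* 34 (2006).

[HM] A. E. Holroyd and J. B. Martin, Poisson allocations with bounded connected cells. arXiv:1410.2642.

[HMO] M. Huesmann, F. Mattesini and F. Otto, There is no stationary cyclically monotone Poisson matching in 2d. arXiv:2109.13590.

[HP] A. E. Holroyd and Y. Peres, Extra heads and invariant allocations. *Ann. Probab.* 33 (2005).

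[HPPS] A. E. Holroyd, R. Pemantle, Y. Peres and O. Schramm, Poisson matching. *Ann. Inst. Henri Poincaré Probab. Stat.* 45 (2009).

[L] J. Lindenstrauss, A short proof of Liapounoff's convexity theorem. *J. Math. Mech.* 15 (1966).

[LS] T. Leighton and P. Shor, Tight bounds for minimax grid matching with applications to the average case analysis of algorithms. *Combinatorica* 9 (1989).

[LST] J. K. Lenstra, D. B. Shmoys and É. Tardos, Approximation algorithms for scheduling unrelated parallel machines. *Math. Programming* 46 (1990).

[MT] R. Markó and Á. Timár, A Poisson allocation of optimal tail. *Ann. Probab.* 44 (2016), 1285–1307.

[RB] P. Reynaud-Bouret, Adaptive estimation of the intensity of inhomogeneous Poisson processes via concentration inequalities. *Probab. Theory Related Fields* 126 (2003).

[ST] M. Sodin and B. Tsirelson, Uniformly spread measures and vector fields. *J. Math. Sci.* 165 (2010).

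[SY] Y. Spinka and O. Yakir, Optimal factor matchings for point processes on non-amenable unimodular graphs. arXiv:2601.08983.

[T1] Á. Timár, Invariant matchings of exponential tail on coin flips in $\mathbb Z^d$. arXiv:0909.1090.

[T2] Á. Timár, A factor matching of optimal tail between Poisson processes. arXiv:2106.04524.
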